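# Measurable perfect matchings in hyperfinite graphs without acyclicity, bipartiteness or invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conley and Miller showed that lines are the only obstruction to a measurable perfect matching in a hyperfinite leafless forest. We extend this to hyperfinite locally countable graphs with cycles, for an arbitrary Borel probability measure. The hypothesis is that there is a Borel fractional perfect matching satisfying an odd-set condition, which is vacuous in bipartite graphs. As an application we determine which infinite Cayley graphs have a factor of iid perfect matching. This completes the answer to a question of Lyons and Nazarov.

## 1. Introduction

Throughout, $G=(X,E)$ is a locally countable Borel graph and $\mu$ is a Borel probability measure on $X$, not assumed invariant. We call $G$ *$\mu$-hyperfinite* if its connectivity relation is hyperfinite on an invariant conull Borel set. A *measurable perfect matching* is a Borel perfect matching of an invariant conull Borel set. A *line* is a two-way infinite path, and *bipartite* means having no odd cycle.

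For $x\colon E\to\mathbb R$ put $\partial x(v)=\sum_{e\ni v}x(e)$ and $x(D)=\sum_{e\in D}x(e)$. Write $\delta S$ for the set of edges leaving a vertex set $S$. A *fractional perfect matching* is a function $x\ge0$ with $\partial x=1$. Its *support* $G_x$ is the spanning subgraph with edge set $\{x>0\}$.

### Previous results

Conley and Miller [CM, Theorem A] consider acyclic graphs of minimum degree at least two with a Borel selection of finitely many ends in each component. They find a Borel perfect matching off a Borel family of lines. Each component contains at most one of these lines, and no line has two vertices of degree at least three at odd distance. They deduce [CM, Theorem B] that a $\mu$-hyperfinite acyclic graph of minimum degree at least two has a measurable perfect matching, provided no ray has degree two on even indices.

The strongest extension to graphs with cycles is due to Bowen, Kun and Sabok [BKS]. They assume that $G$ is hyperfinite and **bipartite** and that $\mu$ is **invariant**. They obtain a measurable perfect matching from any Borel fractional one whose support has no two-ended component. Citing [CM], they ask whether invariance can be dropped. They also ask whether every one-ended Cayley graph has a factor of iid perfect matching [BKS, §1.1].

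Without invariance, results are known for regular bipartite graphs of odd degree [BCW] or with a connected toast [BPZ]; see also [BGJS]. Bipartite graphs with expansion are treated in [BBW]. For non-bipartite Cayley graphs, the nonamenable case is due to Csóka and Lippner [CL], extending [LN], and the abelian case to Weilacher [We].

### New results

Call a fractional perfect matching $\tau$ **strict** if each component $C$ of $G_\tau$ has an $\varepsilon>0$ such that, computing in $G_\tau$,
$$\tau(\delta S)\ge 1+\varepsilon|\delta S| \tag{1}$$
for every finite $S\subseteq C$ of odd size that contains an odd cycle. In a bipartite graph every $\tau$ is strict.

Call a connected graph **line-like** if contracting some pairwise disjoint rayless subtrees, and removing loops and parallel edges, gives a locally finite two-ended graph. A locally finite graph is line-like exactly when it is two-ended. A leafless tree is line-like exactly when it is a line.

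**Theorem 1.** *Let $G$ be a $\mu$-hyperfinite locally countable Borel graph with a strict Borel fractional perfect matching $\tau$. Off an invariant null set, there are a Borel family of disjoint lines in $G_\tau$ and a Borel perfect matching of the remaining vertices, with the following properties.*

1. *Every component of $G_\tau$ containing one of the lines is line-like. If $\mu$ is invariant, it is locally finite and two-ended.*
2. *Every component of $G_\tau$ contains finitely many of the lines, and at most one if it is bipartite.*
3. *If $G_\tau$ is locally finite and the union of its two-ended components has a Borel spanning subgraph with all degrees odd, then no lines are needed.*

*In particular, if $G_\tau$ has no line-like component, then $G$ has a measurable perfect matching.*

For forests this gives Theorem B of [CM] and the almost-everywhere form of Theorem A (see §5). For bipartite graphs with invariant measure it gives the theorem of [BKS] quoted above.

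**Corollary 2.** *Let $G$ be $\mu$-hyperfinite, locally finite and bipartite, and suppose it has a perfect matching. Among the supports of its Borel fractional perfect matchings there is a largest one $G^*$, modulo null sets. The graph $G$ has a measurable perfect matching if and only if the two-ended part of $G^*$ has, almost everywhere, a Borel spanning subgraph with all degrees odd.*

**Corollary 3.** *Let $G$ be $\mu$-hyperfinite and $d$-regular, with $1\le d<\infty$. Suppose that $G$ is bipartite, or that $|\delta S|>d$ for all finite $S$ of odd size at least three. If $d$ is odd or no component is two-ended, then $G$ has a measurable perfect matching.*

**Theorem 4.** *A locally finite Cayley graph of an infinite group $\Gamma$ has a factor of iid perfect matching if and only if $\Gamma$ is not of the form $\Delta\rtimes\mathbb Z$ with $\Delta$ finite of odd order.*

Thus both questions of [BKS] above have positive answers for perfect matchings.

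In Theorem 1 one cannot omit the lines [La], hyperfiniteness [Ku], or the null set [CJMST]. Disjoint triangles show that some odd-set condition is needed. I do not know whether $\varepsilon=0$ suffices in (1).

## 2. Preliminaries

Replace $\mu$, unless it is already invariant, by a quasi-invariant measure with the same invariant null sets. Null sets now have null saturations, and we discard them without comment. We may treat countably many invariant Borel sets separately. Choices among countably many options are made Borel by the Lusin–Novikov theorem.

Fix finite Borel equivalence relations $F_n$ increasing to the connectivity relation, and call their classes *$n$-tiles*. A family of components of a Borel graph is *smooth* if one can choose a vertex from each in a Borel way.

Define a measure on edges by $m(A)=\int\deg_A\,d\mu$. Put $\|h\|_A=\int_A|h|\,dm$ and $\|h\|=\|h\|_E$. We identify edge sets with their indicator functions. We use three standard facts.

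**(F1) Mass transport** [KM, §8]. Each component carries weights $w(v)>0$, defined up to a common factor, such that for Borel $\psi\ge0$ on connected pairs,
$$\int\sum_p\psi(p,v)\,d\mu(v)=\int\sum_v\psi(p,v)\frac{w(v)}{w(p)}\,d\mu(p).$$
If $\mu$ is invariant then $w=1$. Put $w(uv)=w(u)+w(v)$. Inequalities between $w$-weighted edge sums, holding on each member of a Borel family, then integrate to inequalities for $m$.

**(F2)** [KM, Lemma 7.3 and its proof]. A Borel family of finite subsets of components is a countable union of disjoint Borel subfamilies. It has a maximal disjoint Borel subfamily.

**(F3)** (Adams, Jackson–Kechris–Louveau; see [CM, Proposition 3.1 and Remark 3.2]). In almost every component of a hyperfinite locally countable Borel forest, one can select in a Borel way a vertex, one end, or two ends.

**Lemma 2.1.** *Let $H$ be a hyperfinite Borel graph of bounded degree whose components have at least three ends. There are Borel sets $V_R$ increasing to the vertex set, and a Borel choice of a walk $\gamma_u$ from each vertex $u$ to infinity, with the following property. For each $R$, the walks $\gamma_u$ with $u\in V_R$ together traverse each edge a bounded number of times.*

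*Proof.* It suffices to find a Borel family of disjoint rays meeting every component. Then $\gamma_u$ follows a shortest path to the initial vertex of a ray and continues along that ray. We let $V_R$ consist of those $u$ for which this path has length at most $R$.

Successively extending spanning trees of the components of $H\cap F_n$ gives a Borel forest with the same components as $H$. Each of its trees has at least three ends. Let $T$ be the union of the lines in this forest. Each component of $T$ is leafless and has a vertex of degree at least three. Apply (F3) to $T$.

If a vertex is selected, choose a ray from it. If two ends are selected, choose a ray in each tree hanging off the line between them.

If one end is selected, choose a child $g(v)$ of each vertex $v$, as in [CM]. The map $g$ is injective and omits a vertex of each component. Use the rays $v,g(v),g^2(v),\dots$ with $v$ outside its range. ∎

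In a locally finite two-ended graph, a *separator* is a finite connected set whose deletion leaves two infinite components.

**Lemma 2.2.** *Let $H$ be a Borel graph of bounded degree with two-ended components, and fix countably many Borel families of separators. Off a smooth set, each family that occurs in a component occurs arbitrarily far out in both ends. Moreover, off a smooth set, each component is an increasing union of finite sets $K$ with $|\delta K|$ bounded.*

*Proof.* A maximal disjoint Borel subfamily is ordered along each component, up to reversal, like an interval of $\mathbb Z$. The components in which it has an extreme member form a smooth set. For the last claim, use the separators of each fixed size, and let $K$ be the region between two distant ones. ∎

In a connected locally finite two-ended graph, a *separating cut* is a finite set $\delta A$ such that $A$ and its complement are infinite. A **parity** is a map $\pi$ from separating cuts to $\mathbb Z/2$ such that
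$$\pi(\delta A)+\pi(\delta A')\equiv|A\triangle A'|\quad\text{whenever } A\triangle A' \text{ is finite}.$$
There are exactly two parities, and each is determined by its value on one cut. A spanning subgraph $J$ with all degrees odd, such as a perfect matching, has the parity $D\mapsto|J\cap D|\bmod 2$.

The next lemma is the usual amenability argument.

**Lemma 2.3.** *Let $G$ be locally finite and hyperfinite. Suppose each component $C$ is assigned, in a Borel way, a nonempty compact convex set $\mathcal N_C$ of probability measures on its perfect matchings. Then almost everywhere there is a Borel choice of $\nu_C\in\mathcal N_C$ depending only on $C$.*

*Proof.* Uniformization for compact sections gives a Borel choice $\nu_v$ for each vertex $v$. Let $\nu_v^n$ be the average of $\nu_u$ over the $n$-tile of $v$. Code measures by their values on cylinder sets. By weak compactness in $L^2$ and Mazur's lemma, convex combinations of later and later terms of $(\nu^n)$ converge almost everywhere. If $u$ and $v$ are connected, then $\nu_u^n=\nu_v^n$ for large $n$, so the limits at $u$ and $v$ agree. ∎

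To prove Theorem 1 we replace $G$ by $G_\tau$, and treat bipartite and non-bipartite components separately.

## 3. Bipartite components

In this section $G$ is bipartite. Let $P$ be the set of Borel fractional perfect matchings modulo null sets. It is a closed convex subset of the unit sphere of $L^1(m)$. Let $P_{1/2}$ be the subset of those with values in $\{0,\frac12,1\}$.

The use of half-integral extreme points and of randomly signed perturbations comes from [BKS]. Related rounding lemmas appear in [BPZ, BCW].

### 3.1. A variational inequality

**Lemma 3.1.** *For each $x\in P$ there is a probability measure $\xi$ on $P_{1/2}$ such that $\int gx\,dm=\iint gy\,dm\,d\xi(y)$ for all bounded Borel $g$.*

*Proof.* The set $\{y\ge0:\partial y\le1\}$ is convex, weak\* compact and metrizable in $L^\infty(m)$. By Choquet's theorem, $x$ is the barycentre of a measure $\xi$ on its extreme points. Monotone convergence extends the barycentre identity to all Borel $g\geq0$. Taking $g=1$ shows that $\xi$ is concentrated on $P$. It remains to show that an extreme $y\in P$ is half-integral.

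By extremality, there is no nonzero Borel $h$ with $\partial h=0$ and $|h|\le y$. The graph $F=\{0<y<1\}$ has no leaves. It is a forest, since otherwise (F2) would let us put small alternating values on a non-null disjoint family of even cycles.

Put $c=y(1-y)$. To *propagate* a value $h(e)$ through an endpoint $v$ of $e$, set
$$h(e')=-h(e)\frac{y(e')}{1-y(e)}$$
on the other $F$-edges $e'$ at $v$. This makes $\partial h(v)=0$. It multiplies the ratio $|h|/c$ by
$$\kappa(e,e')=\frac{y(e)}{1-y(e')}\le1,$$
and the inequality is strict if $v$ is a *branch vertex*, meaning $\deg_Fv\ge3$. We use (F3) to rule out branch vertices, by constructing a forbidden $h$ in each case.

*A vertex is selected.* Put $h=c$ on one edge and propagate outwards in both directions.

*Two ends are selected.* If the line between them has a finite nonzero number of branch vertices, the previous case applies. If it has infinitely many, choose a maximal disjoint Borel family of segments joining two branch vertices. Extend each segment at both ends by an edge leaving the line. Put small alternating values on the resulting path and propagate outwards from its two ends.

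*One end is selected.* Let $p(e)$ be the edge after $e$ towards that end, and put $\kappa(e)=\kappa(p(e),e)$. Let $(\Theta h)(e)$ be the value propagated to $e$ from $h(p(e))$. At each branch vertex, give two child edges opposite nonzero values $b$ with $|b|\le(1-\kappa)c$. Put $b=0$ elsewhere. Then
$$\sum_{n\ge0}\frac{|\Theta^nb(e)|}{c(e)}\le\sum_{n\ge0}\bigl(1-\kappa(p^ne)\bigr)\prod_{i<n}\kappa(p^ie)\le1 .$$
So $h=\sum_n\Theta^nb$ satisfies $|h|\le c$ and $h=\Theta h+b$. This identity gives $\partial h=0$. It also shows that $h\neq0$ on every component with a branch vertex.

Hence $F$ is a disjoint union of lines. Now $h=c(2y-1)$ satisfies $\partial h=0$ and $|h|\le y$, so $y=\frac12$ on $F$. ∎

**Lemma 3.2.** *There is $\sigma\in P_{1/2}$ such that, with $L=\{\sigma=\frac12\}$,*
$$\|x-\sigma\|_L\le3\,\|x-\sigma\|_{E\setminus L}\qquad\text{for all }x\in P. \tag{2}$$

*Proof.* The function $\Phi(y)=\int\min(y,1-y)\,dm$ is continuous and nonnegative on the nonempty complete metric space $P_{1/2}$. Ekeland's variational principle [Ek] gives $\sigma\in P_{1/2}$ with $\Phi(y)-\Phi(\sigma)\ge-\frac12\|y-\sigma\|$ for all $y\in P_{1/2}$. On the other hand,
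$$\Phi(y)-\Phi(\sigma)\le\|y-\sigma\|_{E\setminus L}-\|y-\sigma\|_L.$$
This proves (2) on $P_{1/2}$. The left side of (2) is convex in $x$. The right side is affine, because $\sigma$ is integral off $L$. So Lemma 3.1 extends (2) to $P$. ∎

Fix this $\sigma$. The components of $L$ are even cycles and lines, and $\{\sigma=1\}$ perfectly matches the remaining vertices. For such a vertex $v$, write $v^*$ for its partner.

By (2), no non-null family of components of $L$ has a Borel perfect matching. So $L$ consists of lines, and we have the following recurrence property.

**(R)** *No non-null family of lines of $L$ is smooth. Hence, for each Borel set $U$, almost every line that meets $U$ meets it infinitely often in both directions.*

We show that these lines satisfy Theorem 1.

### 3.2. Supports with bounded denominators

We use two theorems about finite graphs.

- **Jain [Ja].** Fix nonnegative edge costs and some pairs of vertices. Suppose an edge function $z$ with values in $[0,1]$ gives weight at least $2$ to every cut separating one of the pairs. Then some subgraph of cost at most $2\sum_e\operatorname{cost}(e)z(e)$ joins each pair by two edge-disjoint paths.
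- **Seymour [Se].** Every bridgeless graph, with any orientation, has a circulation with values in $\{\pm1,\dots,\pm5\}$.

**Lemma 3.3.** *Let $\rho\in P$ take values in $\frac1N\mathbb Z$, and suppose $H=G_\rho$ contains $G_\sigma$. Then almost every line of $L$ lies in a two-ended component of $H$ that contains no other line of $L$.*

*Proof.* The degrees of $H$ are at most $N$. Let $h$ be a bounded Borel function supported on $H$, with $\partial h=0$ and $|h|\le1$ off $L$. For small $\lambda>0$ we have $\sigma+\lambda(\rho-\sigma+h/N)\in P$. Since $\|\rho-\sigma\|\le2$ and $\|h/N\|_{E\setminus L}\le\|\rho\|=1$, inequality (2) gives
$$\|h\|_L\le9N. \tag{3}$$

*Step 1: almost no line lies in a component with three or more ends.* Suppose otherwise, and apply Lemma 2.1 to those components. Fix $U=V_R$ such that the union $L'$ of the lines meeting $U$ is non-null. Let $a_u$ be the alternating sum $+,-,+,\dots$ of the edges of $\gamma_u$. Then $\partial a_u=1_{\{u\}}$, and $\sum_{u\in U}|a_u|\le B$ for some constant $B$.

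Fix $k$. The edges of $L'$ inside $n$-tiles form finite paths. Choose alternating signs $\chi$ on each path. For an edge $e$ of a path, let $\phi(e)$ be the minimum of $k$ and the numbers of $U$-vertices of the path on the two sides of $e$. Put $\phi=0$ elsewhere. Then $|\partial(\phi\chi)|\le1_U$, so
$$h=\phi\chi-\sum_{u\in U}\partial(\phi\chi)(u)\,a_u$$
satisfies $\partial h=0$ and $|h|\le B$ off $L$.

By (3), $\|\phi\|\le9NB+Bm(L)$. By (R), $\|\phi\|\to k\,m(L')$ as $n\to\infty$. For large $k$ this is a contradiction.

*Step 2: almost every $e\in L$ is the only $L$-edge of some finite cut of its $H$-component.* Let $L_0$ be the Borel set of exceptions, and suppose $m(L_0)>0$. We claim that for each $\eta>0$ there is a Borel integer-valued $h$, supported on finite-component subgraph of $H$, with
$$\partial h=0,\quad |h|\le5,\quad m(\operatorname{supp}h\setminus L)<\eta,\quad m(L_0\setminus\operatorname{supp}h)<\eta. \tag{4}$$

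Fix an integer $t>2N/\eta$. If $e\in L_0$, then deleting $e$ and finitely many edges outside $L$ does not disconnect its endpoints. So we can greedily find $t$ paths in $H-e$ between its endpoints that pairwise share only $L$-edges. For large $n$, such paths exist inside a single $n$-tile for all $e\in L_0$ outside a set of measure less than $\eta$. Call these edges *served*.

In each tile apply Jain's theorem to the endpoint pairs of the served edges. On $L$ use cost $0$ and $z=1$. On $H\setminus L$ use cost $w(e)$ and $z=1/t$. A cut separating the endpoints of a served edge contains that edge, together with another $L$-edge or $t$ other edges. So the hypothesis holds.

Add the $L$-edges of the tile to the resulting subgraph. Every served edge now lies on a cycle. Delete the bridges, orient the edges from one bipartition class to the other, and apply Seymour's theorem to obtain $h$. By (F1), $m(\operatorname{supp}h\setminus L)\le2m(H)/t<\eta$. This proves the claim.

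Given $k$, choose $h_1,\dots,h_k$ as in (4), with successively smaller $\eta_j<m(L_0)/4$. We can arrange that, for $i<j$, the components of $\operatorname{supp}h_i$ containing an edge of $\operatorname{supp}h_j\setminus L$ have total measure less than $m(L_0)/(4k)$. This is possible because those components are finite and $\mu$ is quasi-invariant.

Set $h_i$ to zero on all such components. The supports are now disjoint off $L$, and $\|h_i\|_L\ge m(L_0)/2$ for each $i$. For independent random signs, Khintchine's inequality gives, pointwise,
$$\mathbb E\Bigl|\sum_i\pm h_i\Bigr|\ge\Bigl(\frac13\sum_ih_i^2\Bigr)^{1/2}\ge\frac1{\sqrt{3k}}\sum_i|h_i|.$$
So some signed sum has norm at least $m(L_0)\sqrt{k/12}$ on $L$. It is bounded by $5$ off $L$, which contradicts (3) for large $k$.

*Conclusion.* A cut from Step 2 separates the two tails of the line through $e$. By Step 1, the component therefore has exactly two ends, and each of its lines in $L$ joins them. A second line would have to cross the cut, which is impossible. ∎

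### 3.3. Arbitrary supports

Call a vertex $v$ *reachable* if there is a walk of even length from a line of $L$ to $v$ whose edges have $\sigma$-values $0,1,\dots,0,1$. Length zero is allowed.

**Lemma 3.4.** *Almost every component of $G$ that meets $L$ contains exactly one line of $L$, and all its vertices are reachable.*

*Proof.* Since $\tau>0$, Lemma 3.1 and measure exhaustion give $\sigma_1,\sigma_2,\ldots\in P_{1/2}$ whose supports cover $E$. The supports of the averages $(\sigma+\sigma_1+\dots+\sigma_j)/(j+1)$ increase to $G$. So it suffices to prove both claims inside a graph $H=G_\rho$ as in Lemma 3.3. That lemma gives the first claim.

Let $C$ be the $H$-component of a line $\ell$, and let $A$ be one of its bipartition classes. Let $D$ consist of $\ell$ and the pairs $\{v,v^*\}$ with $v\in A\setminus\ell$ reachable in $H$. All $H$-neighbours of $D\cap A$ lie in $D$. So each edge of $\delta D$ has its inner endpoint outside $A$. Each such edge also has $\sigma=0$, and hence $\rho-\sigma\ge1/N$.

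For finite $K\subseteq C$, sum the identity $\partial(\rho-\sigma)=0$ over $D\cap K$, with sign $-$ on $A$ and $+$ off $A$. The internal edges cancel. It follows that at most $N|\delta K|$ edges of $\delta D$ lie inside $K$. By Lemma 2.2 and (R), $\delta D$ is finite.

The union of $\delta D$ over the two choices of $A$ is a finite set assigned to $C$ in a Borel way. By (R) it is almost always empty. Thus $D=C$ for both choices of $A$. ∎

Let $C$ be a component of $G$ containing a line $\ell$ of $L$. For $v\in C\setminus\ell$, choose in a Borel way the vertex $v^-$ two steps before $v$ on a shortest walk witnessing reachability. Iterating gives an alternating path
$$Q_v=(r(v),\dots,v^-,v^*,v),\qquad r(v)\in\ell.$$
For $v\in\ell$, let $r(v)=v$ and let $Q_v$ be trivial. The map $r$ preserves bipartition classes.

The union $W_p$ of the paths $Q_v$ with $r(v)=p$ is a tree rooted at $p$. As $p$ ranges over one class of $\ell$, the sets $W_p\setminus\{p\}$ partition $C\setminus\ell$. Let $\omega(p)$ be the total weight of the vertices of $W_p$. Each vertex lies in at most two of the trees, so (F1) gives
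$$\int_{V(L)}\frac{\omega(p)}{w(p)}\,d\mu(p)\le2. \tag{5}$$

Call a pair $p,q\in\ell$ at odd distance a **link** if either

- (i) $p=r(u)$ and $q=r(v)$ for some edge $uv$ with $\sigma(uv)=0$, or
- (ii) both $W_p$ and $W_q$ contain rays.

Write $[p,q]$ for the segment of $\ell$ between $p$ and $q$, and $w[p,q]$ for the total weight of its vertices.

**Lemma 3.5.** *In almost every component, every link satisfies $w[p,q]\le6(\omega(p)+\omega(q))$.*

*Proof.* In case (i), take the paths $Q_u$ and $Q_v$ and the edge $uv$. In case (ii), take a ray from the root in each of the two trees. Let $g_{pq}$ be the sum of these edges, with sign $+$ where $\sigma=0$ and sign $-$ where $\sigma=1$. The existence of a ray is an analytic condition, and by the Jankov–von Neumann theorem these choices are Borel off a null set.

Let $\chi_{pq}$ take the values $+1,-1,\dots,+1$ along $[p,q]$. Then $\partial g_{pq}=\partial\chi_{pq}=1_{\{p,q\}}$, and
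$$\sum_e|g_{pq}(e)|w(e)\le2(\omega(p)+\omega(q)),\qquad \sum_e|\chi_{pq}(e)|w(e)\ge w[p,q].$$

If the lemma fails, (F2) gives a non-null Borel family of violating links with disjoint segments. Put $f=\frac12\sum(g_{pq}-\chi_{pq})$, summed over this family. Each tree is used at most once, and each vertex lies in at most two trees. Hence the sum is finite at each vertex, $\partial f=0$, and $\sigma+f\ge0$. But (F1) gives $\|f\|_L>3\|f\|_{E\setminus L}$, contradicting (2). ∎

**Proof of Theorem 1 for bipartite components.** Part 2 follows from Lemma 3.4.

For part 1, let $Z_p$ be the union of the segments $[p,q]$ over links with $\omega(q)\le\omega(p)$. By Lemma 3.5, $Z_p$ has weight at most $24\,\omega(p)$. By (F1) and (5), almost every $v\in\ell$ lies in $Z_p$ for only finitely many $p$.

Take a finite segment $I$ whose interior contains $v$ and all those $p$. No link segment contains $I$. By (R), segments with this property occur arbitrarily far out in both directions. Hence each vertex of $\ell$ lies in only finitely many link segments.

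Let $\Lambda$ be the graph obtained from $\ell$ by adding the links as edges. It follows that any graph between $\ell$ and a fixed power of $\Lambda$ is locally finite and two-ended, with the two tails of $\ell$ in different ends.

The map $r$ is a homomorphism from $C$ to $\Lambda$. This is immediate for edges with $\sigma\neq1$. For an edge $vv^*$, use $r(v)=r(v^-)$ and $\sigma(v^-v^*)=0$.

Suppose trees $W_p$ containing rays occurred in both classes of $\ell$. Then (R) would give links of type (ii) spanning any prescribed segment, which is impossible. So in one class all the trees $W_p$ are rayless. Contracting these sends each $v\notin\ell$ to $r(v)$ or $r(v^*)$. The resulting graph lies between $\ell$ and $\Lambda^3$, so $C$ is line-like.

If $\mu$ is invariant, then every $W_p$ is finite by (5). So $r$ is finite-to-one and $C$ is locally finite. This proves part 1.

For part 3, let $C$ be locally finite. The contracted trees are then finite, so $\ell$ joins the two ends of $C$. It therefore crosses each separating cut an odd number of times. Hence the two perfect matchings of $C$ that extend $\{\sigma=1\}$ along $\ell$ have different parities. Choose the one with the parity of the given odd-degree subgraph. ∎

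## 4. Non-bipartite components

Now assume every component $C$ contains an odd cycle. Applying (1) to $C$, or to $C$ minus a suitable vertex, shows that $C$ is infinite. Applying (1) to a fixed odd cycle together with two further vertices shows that $C$ has bounded degree. After splitting $X$, we may assume that all degrees are at most $d$ and that one $\varepsilon$ works everywhere.

Call $S\subseteq C$ **relevant** if it is finite, connected, of odd size, contains an odd cycle, and $C-S$ has no finite component.

**Lemma 4.1.** *Let $x$ be a fractional perfect matching of $C$ with $x(\delta S)\ge1$ for all relevant $S$. Then $x$ is the mean of a random perfect matching of $C$.*

*Proof.* We first show that $x(\delta S)\ge1$ for every finite odd $S$. Pass to an odd component of $S$. If $C-S$ has a finite odd component, replace $S$ by that component. Otherwise add all finite components of $C-S$ to $S$. These operations only shrink $\delta S$. The resulting set is either relevant, or bipartite with classes $A,B$ of different sizes. In the second case $x(\delta S)\ge\bigl||A|-|B|\bigr|\ge1$.

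Edmonds' theorem [Ed] says that a nonnegative edge function on a finite graph is a convex combination of matchings if its vertex sums are at most $1$ and each odd set $S$ spans weight at most $(|S|-1)/2$. It therefore applies to the restriction of $x$ to any finite induced subgraph. The resulting random matching covers every vertex all of whose edges lie in that subgraph. Take a weak limit along an exhaustion of $C$. ∎

In particular, every component has a perfect matching. On a smooth set we can choose one in a Borel way, so smooth sets may be discarded.

**Proposition 4.2.** *The graph $G$ has a measurable perfect matching in each of the following cases:*

- *(a) all components have one end;*
- *(b) all components have two ends, and there is a Borel choice of a parity on each;*
- *(c) all components have at least three ends.*

The proof interpolates slowly between a fixed matching deep inside each tile and a random matching outside it. Odd closed walks absorb the errors in the vertex sums. A small multiple of $\tau$ absorbs the errors in the odd-set inequalities.

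### 4.1. Setup

In case (b), switch to the other parity on those components where no perfect matching has the chosen one. This is a Borel condition, by compactness. Call a perfect matching *admissible* if it has the chosen parity. In cases (a) and (c), every perfect matching is admissible.

Let $\mathcal Q$ be the set of Borel edge functions that, on almost every component, are the mean of a random admissible matching. It is closed, bounded and convex in $L^2(m)$, and hence weakly compact. By Lemma 2.3, it is nonempty, and each of its members is the mean of a Borel family $(\nu_C)$ of laws on admissible matchings.

Let $U_R$ be the set of vertices lying on a closed walk of odd length at most $R$ whose edges all have $\tau\ge1/R$. In case (c), intersect this set with the set $V_R$ of Lemma 2.1. The sets $U_R$ increase to $X$.

For $u\in U_R$, let $a_u$ be half the alternating sum of the edges of such a closed walk, starting at $u$. For some constant $B_R\ge1$,
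$$\partial a_u=1_{\{u\}},\qquad \sum_{u\in U_R}|a_u|\le B_R\,1_{\{\tau\ge1/R\}}. \tag{6}$$
In case (c), each walk $\gamma_u$ leaves every finite set. So we can also arrange that
$$|S\cap U_R|\le B_R|\delta S|\quad\text{for all finite }S. \tag{7}$$
In case (b), apply Lemma 2.2 to the separators contained in $U_R$. After splitting $X$, we may assume that $G-U_R$ has only finite components for some fixed $R$.

For perfect matchings $M,M'$, the components of $M\triangle M'$ are cycles and lines. Call one *$R$-good* if it contains no ray avoiding $U_R$.

**Lemma 4.3.** *Let $x$ be an extreme point of $\mathcal Q$, represented by $(\nu_C)$. For almost every $C$, if $M,M'$ are independent with law $\nu_C$, then almost surely each component of $M\triangle M'$ is $R$-good for some $R$.*

*Proof.* Case (b) is immediate, so assume all perfect matchings are admissible.

Let $\ell$ be a line that is not $R$-good for any $R$, and take the least $R$ for which $U_R$ meets $\ell$. Then $U_R\cap\ell$ has one or two extreme vertices, so we can choose a root of $\ell$ in a Borel way. Consequently such lines, equipped with alternating signs $\chi$, form a standard Borel space $\mathcal D$: enumerate each from its root, starting along the positive edge.

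If an edge $e$ lies on such a line of $M\triangle M'$, let $\chi_e\in\mathcal D$ be that line with the signs $M'-M$. Let $\theta$ be the finite measure describing the pair $(e,\chi_e)$ on this event, with $e$ distributed according to $m$. We must show that $\theta=0$.

For Borel $s\colon\mathcal D\to[-1,1]$, put $h(e)=\frac12\mathbb E[s(\chi_e)\chi_e(e)]$, where the integrand is zero off the event. On each component of $M\triangle M'$, choose the $M'$-edges with probability $(1\pm s(\chi))/2$ and the $M$-edges otherwise, taking $s=0$ outside $\mathcal D$. This shows that $x\pm h\in\mathcal Q$. Hence $h=0$.

It follows that
$$\int g(e)\chi(e)s(\chi)\,d\theta(e,\chi)=0$$
for all bounded Borel $g$ and $s$. Disintegrate $\theta$ over $\chi$ into probability measures $\theta_\chi$, and let $g$ range over the indicators of a countable generating algebra. We find that the signed measure $\chi\,\theta_\chi$ vanishes for almost every $\chi$. Its total variation is $1$, so $\theta=0$. ∎

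A *bond* is a minimal nonempty edge cut of a connected graph. Each edge $e$ lies in only finitely many bonds of a given finite size [TW]. Indeed, this is clear if $e$ is a bridge. Otherwise a bond $D\ni e$ contains another edge of a fixed cycle through $e$, and $D-e$ is a bond of the graph with $e$ deleted, so induction applies.

### 4.2. The rounding step

Distances to $\mathcal Q$ are taken in the norm $\|\cdot\|$.

**Lemma 4.4.** *For every Borel $z\subseteq E$ there are Borel sets $z_j\subseteq E$ with*
$$\operatorname{dist}(z_j,\mathcal Q)\to0,\qquad \limsup_j\|z_j-z\|\le2\operatorname{dist}(z,\mathcal Q).$$

*Proof.* The function $x\mapsto\|x-z\|$ is affine and weakly continuous on $\mathcal Q$. So it attains its minimum $\alpha$ at an extreme point $x$. Represent $x$ by $(\nu_C)$, and fix $0<\eta<1$.

Given $M,M'$, let $M''$ be obtained from $M$ by switching to $M'$ on the $R$-good components of $M\triangle M'$. By Lemma 4.3 we can fix $R$ so that, for independent $M,M'$ with law $\nu_C$,
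$$\int\mathbb P[M''(e)\ne M'(e)]\,dm(e)<\eta. \tag{8}$$
In case (b), take $R$ so large that always $M''=M'$. Then $M''$ is admissible in every case. Put $U=U_R$ and $B=B_R$, and choose integers
$$N\ge\frac2{\eta\varepsilon},\qquad k\ge\max\Bigl(\frac{BR}\eta,\frac{2BN}{\eta\varepsilon}\Bigr).$$

*Step 1: cutoff functions.* Call two edges *close* if they share a vertex or lie in a common bond of size at most $N$. Each edge is close to finitely many others.

Given $M,M'$, a step between close edges has length $0$ if they are edges of $M\triangle M''$ meeting at a vertex outside $U$. Every other such step has length $1$. This defines a pseudometric on $E(C)$. Its balls are finite, because the components of $M\triangle M''$ are $R$-good.

For an $n$-tile $T\subseteq C$, let $E(T)$ be the set of edges inside $T$. Let $D_T(e)$ be the distance from $e$ to $E(C)\setminus E(T)$, and put
$$\phi_T(e)=\min\Bigl(1,\frac{\max(0,D_T(e)-1)}k\Bigr).$$
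This function has the following properties.

- It changes by at most $1/k$ between close edges, and not at all along a step of length $0$.
- If $\phi_T(e)>0$, then $e$ and all edges close to it lie in $E(T)$.
- For fixed $e,M,M'$ and all large $n$, the edge $e$ lies inside an $n$-tile $T$ with $\phi_T(e)=1$.

*Step 2: interpolation.* Suppose an admissible matching $M_T$ of $C$ has been chosen for each $n$-tile $T\subseteq C$, in a Borel way. Let $M$ have law $\nu_C$. Define $M_T''$ and $\phi_T$ from the pair $(M,M_T)$, and put
$$Y=M+\sum_T\phi_T\,(M_T''-M),\qquad y=\mathbb E\,Y.$$
The summands are supported on the disjoint sets $E(T)$, and at most one of them is nonzero at any vertex. Hence
$$0\le Y\le1,\qquad|\partial Y-1|\le\tfrac1k1_U.$$
We claim that
$$Y(\delta S)\ge1-BN/k\quad\text{for relevant $S$ with }|\delta S|\le N. \tag{9}$$

In cases (a) and (b), $\delta S$ contains a bond $D$ that meets every admissible matching. If $C-S$ is connected, take $D=\delta S$. Otherwise $\delta S$ is the union of two bonds, each a separating cut. Since $|S|$ is odd, the chosen parity is odd on one of them, and we take that one.

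At most one $\phi_T$ is nonzero on $D$, and there it is within $1/k$ of a constant $t\in[0,1]$. Therefore
$$Y(D)\ge(1-t)M(D)+tM_T''(D)-N/k\ge1-N/k.$$

In case (c), write $Y=\int_0^1Y_t\,dt$, where
$$Y_t=M+\sum_T1_{\{\phi_T>t\}}(M_T''-M)$$
is $\{0,1\}$-valued. For each vertex $v$, the set of $t$ with $\partial Y_t(v)\neq1$ has measure at most $1_U(v)/k$. By (7), for all $t$ outside a set of measure $BN/k$, every vertex of $S$ has degree one in $Y_t$. For these $t$ we have $Y_t(\delta S)\ge1$, since $|S|$ is odd. This proves (9).

*Step 3: correction.* Put
$$c=\sum_{u\in U}(1-\partial y(u))\,a_u,\qquad x'=(1-\eta)(y+c)+\eta\tau .$$
By (6), $\partial x'=1$ and $|c|\le\frac Bk1_{\{\tau\ge1/R\}}\le\eta\tau$. So $x'\ge0$. For relevant $S$, inequality (1) and the bound $B/k\le\eta\varepsilon/2$ give
$$x'(\delta S)\ge(1-\eta)\,y(\delta S)+\eta+\tfrac12\eta\varepsilon|\delta S|.$$
If $|\delta S|>N$, the last term alone is at least $1$. Otherwise (9) bounds the right side below by $1-BN/k+\eta\varepsilon/2\ge1$.

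By Lemma 4.1, $x'$ is the mean of a random perfect matching on each component. Also $\|x'-y\|\le2d\eta$, since $m(E)\le d$.

*Step 4: choosing the matchings $M_T$.* Let $z'$ agree with $M_T$ on each $E(T)$ and vanish on edges between tiles. On $E(T)$, both $z'$ and $y$ depend only on $M_T$.

First let each $M_T$ be random with law $\nu_C$, independent of $M$. Since $z$ is $\{0,1\}$-valued, $\mathbb E|M_T(e)-z(e)|=|x(e)-z(e)|$. By (8), Step 1 and dominated convergence, all large $n$ satisfy
$$\int\mathbb E|z'-z|\,dm\le\alpha+\eta,\qquad\int\mathbb E|z'-y|\,dm\le2\eta.$$
Fix such an $n\ge1/\eta$. In each tile choose $M_T$ so that
$$\sum_{e\in E(T)}w(e)\Bigl(\frac{|z'(e)-z(e)|}{\alpha+\eta}+\frac{|z'(e)-y(e)|}{2\eta}\Bigr)$$
is at most its expectation. The allowed choices have positive $\nu_C$-measure, so the choice can be made Borel [Ke, §18.B]. By (F1), $\|z'-z\|\le2(\alpha+\eta)$ and $\|z'-y\|\le4\eta$. Hence
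$$\|z'-x'\|\le(4+2d)\eta. \tag{10}$$

Let $\eta$ run through a sequence tending to $0$. In cases (a) and (c) we have $x'\in\mathcal Q$, and the resulting sets $z'$ prove the lemma.

*Step 5: admissibility in case (b).* Fix, independently of $\eta$, a Borel assignment of a separating cut $D_v$ in the component of each vertex $v$. By Lemma 2.3, represent $x'$ by a Borel family of random perfect matchings. Let $p(v)$ be the probability that the matching on the component of $v$ is inadmissible.

If $D_v$ lies inside one tile, then $z'$ has the chosen parity on $D_v$. In that case
$$p(v)\le\sum_{e\in D_v}|x'(e)-z'(e)|.$$
As $\eta\to0$ we have $n\to\infty$. So (10) and quasi-invariance show that $p\to0$ in measure.

Replace every inadmissible sample by an independent sample from $\nu_C$. The new mean $x''$ lies in $\mathcal Q$ and satisfies $|x''-x'|\le p$ on each component. Thus $\|z'-x''\|\to0$. ∎

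**Proof of Proposition 4.2.** Iterating Lemma 4.4 gives Borel sets $z_i$ with $\operatorname{dist}(z_i,\mathcal Q)\le2^{-i}$ and $\|z_{i+1}-z_i\|\le3\cdot2^{-i}$. Their limit is $\{0,1\}$-valued and lies in $\mathcal Q$. It is a measurable perfect matching. ∎

**Proof of Theorem 1 for non-bipartite components.** Proposition 4.2 handles the components that are not two-ended. It also gives part 3, because an odd-degree spanning subgraph provides a parity.

On the two-ended components, consider the double cover whose vertices are the pairs $(v,\pi)$, where $\pi$ is a parity on the component of $v$. Give it the average of the two lifts of $\mu$. Each of its components projects isomorphically onto a component of $G$. So the cover is hyperfinite, $\tau$ lifts to it, and $\pi$ is a Borel choice of parity on it.

Proposition 4.2 now assigns to almost every two-ended component of $G$ an unordered pair of perfect matchings, in a Borel way. Keep their common edges, and perfectly match each finite cycle of their symmetric difference. The remaining vertices form disjoint lines. By Lemma 2.2 the component is exhausted by finite sets with bounded boundary, so there are only finitely many of these lines. ∎

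## 5. Consequences

By measure exhaustion and countable convex combinations, a graph with a Borel fractional perfect matching has one whose support is largest modulo null sets.

**Proof of Corollary 2.** Lemma 2.3 gives a Borel fractional perfect matching almost everywhere, so $G^*$ exists. A measurable perfect matching lies in $G^*$ and has all degrees odd. The converse is Theorem 1(3). ∎

**Proof of Corollary 3.** The constant function $\tau=1/d$ is strict, with $\varepsilon=1/(d(d+1))$. Apply Theorem 1. If $d$ is odd, use $G$ itself as the subgraph in part 3. ∎

**Proof of Theorem 4.** The obstruction is the ergodicity argument used in [BKS]. Let $\Gamma=\Delta\rtimes\langle t\rangle$, with $|\Delta|$ odd and $t$ of infinite order. Let $D_i$ be the finite cut between the cosets $\Delta t^j$ with $j\le i$ and those with $j>i$. For any perfect matching $M$, the parity of $|M\cap D_i|$ alternates with $i$.

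If $M$ is a factor of iid, then $t$ exchanges the event that $|M\cap D_0|$ is even with its complement. This event therefore has probability $\frac12$ and is $t^2$-invariant. That contradicts the ergodicity of $t^2$ on the Bernoulli shift.

Now suppose $\Gamma$ is not of this form. If $\Gamma$ is nonamenable, the result is [CL, Theorem 1.1]. If $\Gamma$ is amenable, let $G$ be the Schreier graph of the free part of its Bernoulli shift. It is $\mu$-hyperfinite by [CFW], and we need a measurable perfect matching of it. Let $d$ be its degree.

If $d\ge3$, then by [CL, §2] one of two things holds. Either the Cayley graph has a perfect matching invariant under all automorphisms, and we are done, or every finite set with at least two vertices has more than $d$ boundary edges. In the second case $\tau=1/d$ is strict. If $d=2$, the Cayley graph is a line and $\tau$ is again strict. So Theorem 1 finishes the proof unless $\Gamma$ is two-ended.

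A two-ended group has a finite normal subgroup with quotient $\mathbb Z$ or the infinite dihedral group. As $\Gamma$ is not of the excluded form, it has a finite subgroup of even order, and hence an element $s$ of order two. The pairs $\{v,sv\}$ partition the vertices of $G$. Join each pair by a shortest path, chosen in a Borel way. These paths have bounded length, so their sum modulo two is well defined. It is a Borel spanning subgraph with all degrees odd, and Theorem 1(3) applies. ∎

For amenable $\Gamma$ not of the excluded form, the same proof works for every free Borel action and every Borel probability measure.

**Recovering the theorem of Conley and Miller.** Let $G$ be $\mu$-hyperfinite and acyclic, with minimum degree at least two. A rooted tree in which every vertex has a child can be perfectly matched greedily. So (F3) gives a Borel fractional perfect matching, as follows.

- If a vertex is selected, match greedily.
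- If two ends are selected, put $\frac12$ on the line between them and match the rest greedily.
- If one end is selected, choose a child of each vertex. The chosen edges form rays and lines. Match the rays and put $\frac12$ on the lines.

Apply Theorem 1 to a $\tau$ of largest support. The infinite components of $G_\tau$ are leafless trees, so the resulting lines are entire components of $G_\tau$. Match a smooth family of these lines of maximal measure. Each remaining line contains the ends selected in its $G$-component, since otherwise we could choose a vertex on it. Thus each $G$-component contains at most one remaining line.

Suppose a non-null family of the remaining lines had two vertices of $G$-degree at least three at odd distance. Put $\frac12$ on these lines and match the hanging trees greedily. Alternating rays then leave each line at both such vertices. The type (ii) perturbation from Lemma 3.5 gives a Borel fractional perfect matching that is positive on edges leaving the lines. This contradicts the maximality of $G_\tau$.

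So all the conclusions of [CM, Theorem A] hold almost everywhere, and [CM, Theorem B] follows.
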